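\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
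\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Unirational Fano manifolds]{Unirational Fano manifolds\\[1ex] with nontrivial Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fano manifolds of Ottem and Rennemo, which are double covers of linear sections of the variety of quadrics of rank at most~$4$, are unirational in dimensions $4$, $6$, $8$, and~$10$. This holds for every smooth member of the four families. It follows that unirational Fano manifolds with torsion in their third cohomology group exist in every dimension at least~$4$.

In dimensions $6$ and $10$, the parameterization is defined over the base field. This gives $\QQ$-unirational Fano manifolds of Picard number~$1$ on which a transcendental Brauer class obstructs weak approximation.
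\end{abstract}

\maketitle

\section{Introduction}

Two of the three classical counterexamples to the L\"uroth problem are Fano manifolds: the quartic threefolds of Iskovskikh--Manin (\cite{IM}) and the cubic threefolds of Clemens--Griffiths (\cite{CG}). The third, due to Artin--Mumford (\cite{AM}), has the simplest obstruction to rationality, a torsion class in $H^3(X,\ZZ)$. This obstruction is topological, so it persists in smooth deformations, and it also rules out stable rationality. The Artin--Mumford threefold, however, is obtained by resolving singularities and is not a Fano manifold. In fact, the classification shows that $H^3(X,\ZZ)$ is torsion free for all smooth Fano threefolds.

Beauville asked whether this remains true in higher dimensions, and Ottem--Rennemo showed in~\cite{OR} that it does not. Their construction starts from a vector space $V$ of dimension $n \ge 5$ and a linear subspace
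\begin{equation*}
L \subset \Sym^2 V^\vee
\end{equation*}
of codimension $2n-1$. A quadric of rank~4 has two families of maximal linear subspaces, and the choice of one of them defines a double cover
\begin{equation*}
X \lra \{ [q] \in \PP(L) \mid \operatorname{rank}(q) \le 4 \}.
\end{equation*}
For general $L$, the variety $X$ is a Fano manifold of dimension $2n-6$, Picard number~1, and index~1, with
\begin{equation*}
\Br(X) \simeq H^3(X,\ZZ) \simeq \ZZ/2.
\end{equation*}
Ottem and Rennemo left open whether $X$ is unirational (see the comment after~\cite[Theorem~1.1]{OR}), and therefore whether the Artin--Mumford invariant can detect a counterexample to the L\"uroth problem among Fano manifolds. The closest result that we know of is due to Lin--Zhang--Zhang, who found a unirational fourfold with Brauer group $\ZZ/2$ whose anticanonical class is nef and big, but not ample (\cite[Theorem~1.5]{LZZ}).

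We show that $X$ is unirational whenever it is smooth of dimension $2n - 6 \le 10$, with no generality assumption on~$L$ (Theorem~\ref{theorem:main}). Consequently, unirational Fano manifolds with nontrivial Brauer group exist exactly in dimensions~$\ge 4$ (Corollary~\ref{corollary:all-dimensions}). The method does not reach the Ottem--Rennemo varieties of dimension~$\ge 12$, whose unirationality remains open (Remark~\ref{remark:limit}).

The proof takes place in the orthogonal linear system
\begin{equation*}
M := L^\perp \subset \Sym^2 V, \qquad \dim(M) = 2n-1.
\end{equation*}
The linear spaces in the chosen family form a conic bundle $P \to X$, which represents the nonzero Brauer class. For every $n$, the total space $P$ is birational to the degeneracy locus
\begin{equation*}
S := \{ [m] \in \PP(M) \mid \operatorname{rank}(m) \le n-2 \}
\end{equation*}
(Proposition~\ref{proposition:p-s}), so it is enough to parameterize $S$. To do so, we equip the forms $m$ in their turn with maximal isotropic subspaces. For $n = 6$, the resulting variety has a rational component that dominates~$S$. For $n = 8$, a second passage to the orthogonal leads back to $L$, now to the forms of rank~5, and these can be parameterized by solving linear equations. For $n = 5$ and $n = 7$, we obtain a variety with two fibrations, one in orthogonal Grassmannians and the other in quadric surfaces or quartic del Pezzo surfaces, and we sweep it out by following their fibers alternately.

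Both tools have classical antecedents. Comparing two orthogonal linear systems through a common determinantal locus is the device behind the correspondence between cubic threefolds and Fano threefolds of degree~14 (\cite{Pu,Ku}). For symmetric rank loci, orthogonal linear sections also appear in homological projective duality (\cite{Re}). Enlarging a rational subvariety by the rational fibers that meet it goes back to Enriques; see~\cite{KM} for its use on conic bundles.

When $n$ is even, the construction requires no extension of the base field. In Section~\ref{section:approximation}, we deduce that there are Fano manifolds over $\QQ$ with geometric Picard group $\ZZ$ which are $\QQ$-unirational and do not satisfy weak approximation (Theorem~\ref{theorem:approximation}). The obstruction comes from a transcendental Brauer class. Obstructions of this kind were found on conic bundles by Harari (\cite{Ha}) and on homogeneous spaces by Demarche--Lucchini Arteche--Neftin (\cite{DLN}).

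The base field $\kk$ has characteristic~0, and $\bar\kk$ is an algebraic closure. The projective space $\PP(V)$ parameterizes lines in $V$. Assertions about dimension, smoothness, and transversality are checked over~$\bar\kk$. In birational statements, schemes carry their reduced structures.

\section{Incidence varieties and fibrations}
\label{section:incidence}

Let $V$ be a vector space of dimension $n$. We view $m \in \Sym^2 V$ as a quadratic form on~$V^\vee$. It has a kernel $\Ker(m) \subset V^\vee$, whose dimension is the {\sf corank} of $m$, and an image $\Im(m) = \Ker(m)^\perp \subset V$. Everything in this section will be applied both to $V$ and to $V^\vee$.

Let $Z_r \subset \PP(\Sym^2 V)$ be the locus of forms of rank at most $r$. The subset $Z_r^0$ of forms of rank exactly $r$ is an orbit of $\GL(V)$, and
\begin{equation}
\label{eq:dim-z}
\dim(Z_r) = rn - \tbinom{r}{2} - 1.
\end{equation}
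The affine tangent space to this orbit at $m$ is $\Im(m) \cdot V$, and its orthogonal in $\Sym^2 V^\vee$ is $\Sym^2 \Ker(m)$. Hence, for a linear subspace $M \subset \Sym^2 V$ containing $m$,
\begin{equation}
\label{eq:transverse}
\text{$\PP(M)$ is transverse to $Z_r^0$ at $[m]$} \iff M^\perp \cap \Sym^2 \Ker(m) = 0.
\end{equation}
We write $Z_r(M) := Z_r \cap \PP(M)$ and $Z^0_r(M) := Z^0_r \cap \PP(M)$. An empty intersection is considered transverse.

\subsection{Incidence varieties}

Let $G$ be a flag variety of $V$ and let $\cK \subset \Sym^2 V \otimes \cO_G$ be a nonzero $\GL(V)$-equivariant subbundle. We call the rank $c$ of the quotient bundle the {\sf codimension} of $\cK$. The image of the equivariant morphism
\begin{equation*}
\varphi \colon \PP_G(\cK) \lra \PP(\Sym^2 V)
\end{equation*}
is one of the loci $Z_r$; we say that $\cK$ has {\sf type} $r$. By homogeneity, all fibers of $\varphi$ over $Z_r^0$ have dimension
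\begin{equation*}
\delta := \dim(\PP_G(\cK)) - \dim(Z_r).
\end{equation*}
The {\sf incidence variety} of $M$ and $\cK$ is the scheme
\begin{equation*}
I(M,\cK) := \varphi^{-1}(\PP(M)) = \{ (\gamma,[m]) \in G \times \PP(M) \mid m \in \cK_\gamma \}.
\end{equation*}
Its {\sf expected dimension} is
\begin{equation*}
e := \dim(\PP_G(\cK)) - \codim(M) = \dim(G) + \dim(M) - c - 1.
\end{equation*}

\begin{lemma}
\label{lemma:incidence}
With this notation, we have the following.
\begin{itemize}
\item[\textnormal{(a)}] Every irreducible component of $I(M,\cK)$ has dimension at least $e$.
\item[\textnormal{(b)}] If $s < r$ and $\PP(M)$ is transverse to $Z_s^0$, the preimage of $Z^0_s(M)$ in $I(M,\cK)$ has dimension less than $e$.
\item[\textnormal{(c)}] If $\PP(M)$ is transverse to all orbits, $I(M,\cK)$ is empty or smooth of pure dimension $e$.
\item[\textnormal{(d)}] If $\dim(M) > c$, then $I(M,\cK)$ contains a $\kk$-rational subvariety of dimension at least $e$.
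\end{itemize}
\end{lemma}

\begin{proof}
The scheme $I(M,\cK)$ is cut out in the smooth irreducible variety $\PP_G(\cK)$ by $\codim(M)$ equations, whence~(a).

The fibers of $\varphi$ over $Z_s^0$ all have the same dimension $\delta_s$, and $\delta_s + \dim(Z_s^0) < \dim(\PP_G(\cK))$ when $s < r$. The preimage in~(b), if nonempty, has dimension $\delta_s + \dim(Z_s^0) - \codim(M)$, which is less than $e$.

The image of the differential of $\varphi$ at any point contains the tangent space to the orbit through the image of that point. Under the hypothesis of~(c), the morphism $\varphi$ is therefore transverse to $\PP(M)$.

Finally, on a dense open subset of $G$, the kernel of the morphism
\begin{equation}
\label{eq:evaluation}
M \otimes \cO_G \lra (\Sym^2 V \otimes \cO_G)/\cK
\end{equation}
is a trivial subbundle of rank at least $\dim(M) - c$. Since $G$ is $\kk$-rational, the closure of its projectivization is the subvariety required in~(d).
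\end{proof}

The orthogonal $\cK^\perp \subset \Sym^2 V^\vee \otimes \cO_G$ is again an equivariant subbundle. When~\eqref{eq:evaluation} is a square matrix, passing to orthogonals changes the incidence variety very little.

\begin{lemma}
\label{lemma:duality}
If $\dim(M) = c$, the schemes $I(M,\cK)$ and $I(M^\perp,\cK^\perp)$ have the same dimension, and there is a bijection between their irreducible components of maximal dimension such that corresponding components are birational over $\kk$.
\end{lemma}

\begin{proof}
For every $\gamma \in G$, the dimensions of $M$ and $\cK_\gamma$ add up to that of $\Sym^2 V$. Hence
\begin{equation*}
\dim(M \cap \cK_\gamma) = \codim(M + \cK_\gamma) = \dim(M^\perp \cap \cK_\gamma^\perp).
\end{equation*}
Partition $G$ into finitely many reduced locally closed subschemes $G_i$ on which this dimension has a constant value $d_i$. On each $G_i$, the two families of intersections are vector bundles, which we may assume trivial after refining the partition. Both incidence varieties are then partitioned into the same pieces $G_i \times \PP^{d_i - 1}$, and the lemma follows.
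\end{proof}

We will use two series of subbundles. On the Grassmannian $\Gr(a,V)$ of subspaces $\Lambda \subset V$, with $2a \le n$, and on the variety $\Fl(a,a+1;V)$ of flags $\Lambda \subset \Lambda' \subset V$, with $2a + 1 \le n$, we set respectively
\begin{equation*}
\cA_a(V)_\Lambda := \Lambda \cdot V
\qquad\text{and}\qquad
\cB_a(V)_{\Lambda,\Lambda'} := \Lambda \cdot V + \Sym^2 \Lambda'.
\end{equation*}
A form belongs to $\Lambda \cdot V$ exactly when $\Lambda^\perp$ is isotropic for it. A form $q \in \Sym^2 V^\vee$ belongs to $(\Lambda \cdot V)^\perp = \Sym^2(\Lambda^\perp)$ exactly when $\Lambda \subset \Ker(q)$. Over $\bar\kk$, the elements of the two bundles can be written as
\begin{equation*}
x_1y_1 + \dots + x_ay_a
\qquad\text{and}\qquad
x_1y_1 + \dots + x_ay_a + z^2,
\end{equation*}
where $(x_1,\dots,x_a)$ is a basis of $\Lambda$ and $z \in \Lambda'$. Using~\eqref{eq:dim-z}, we find the following invariants.
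\begin{equation}
\label{eq:invariants}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\cK & \text{codimension $c$} & \text{type $r$} & \text{fiber dimension $\delta$} \\
\hline
\cA_a(V) & \binom{n-a+1}{2} & 2a & \binom{a}{2} \\
\cB_a(V) & \binom{n-a+1}{2} - 1 & 2a+1 & \binom{a+1}{2}
\end{array}
\end{equation}

\subsection{Varieties with two fibrations}

In this subsection, $\kk$ is algebraically closed.

\begin{definition}
A morphism $f \colon \Sigma \to A$ is {\sf good} over an open subset $A^0 \subset A$ if it is smooth over $A^0$ with geometrically integral fibers and if, for every field extension $F/\kk$ and every point of $A^0(F)$, the corresponding fiber is $F$-unirational as soon as it has an $F$-point.
\end{definition}

\begin{proposition}
\label{proposition:two-fibrations}
Let $f \colon \Sigma \to A$ and $g \colon \Sigma \to B$ be morphisms of integral varieties which are good over dense open subsets $A^0 \subset A$ and $B^0 \subset B$. Assume that for every closed point $b \in B^0$, the subspaces
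\begin{equation}
\label{eq:directions}
dg_\xi(\Ker(df_\xi)) \subset T_{B,b}, \qquad \xi \in g^{-1}(b) \cap f^{-1}(A^0),
\end{equation}
span $T_{B,b}$. Then $\Sigma$ is unirational.
\end{proposition}

\begin{proof}
Consider the closed integral unirational subvarieties of $\Sigma$ which meet the dense open subset $f^{-1}(A^0) \cap g^{-1}(B^0)$. There are some, for instance points. Let $Y$ be one of maximal dimension and set
\begin{equation*}
A_Y := \overline{f(Y)} \cap A^0, \qquad B_Y := \overline{g(Y)} \cap B^0,
\end{equation*}
with their reduced structures. We claim that
\begin{equation}
\label{eq:saturated}
f^{-1}(A_Y) \subset Y \qquad\text{and}\qquad g^{-1}(B_Y) \subset Y.
\end{equation}
The scheme $f^{-1}(A_Y)$ is smooth over the integral scheme $A_Y$ with geometrically integral fibers, so its closure $Y'$ is integral, and it contains $Y$. Let $F$ be the function field of $Y$. The generic point of $Y$ defines an $F$-point of $A^0$ and an $F$-point of the corresponding fiber $\Sigma_F$, which is therefore $F$-unirational. Since $Y$ is unirational, the function field of $\Sigma_F$ embeds in a purely transcendental extension of $\kk$. The morphism $\Sigma_F \to Y'$ is dominant, so $Y'$ is unirational, and $Y' = Y$ by maximality. The argument for $g$ is identical, and~\eqref{eq:saturated} is proved.

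Let $b$ be a smooth closed point of $B_Y$ and let $\xi \in g^{-1}(b) \cap f^{-1}(A^0)$ be a closed point. By~\eqref{eq:saturated}, the point $\xi$ lies in $Y$, and so does the whole fiber of $f$ through $\xi$. This fiber is smooth and $g$ maps it to the closure of $B_Y$. Hence all the subspaces~\eqref{eq:directions} lie in $T_{B_Y,b}$. It follows that $T_{B_Y,b} = T_{B,b}$, so that $B_Y = B^0$. By~\eqref{eq:saturated} again, $Y = \Sigma$.
\end{proof}

\section{Double covers of rank-4 loci}
\label{section:covers}

From now on, we assume $n \ge 5$.

\subsection{Ottem--Rennemo varieties}

Consider the bundle $\cA_2(V^\vee)$ on $\Gr(2,V^\vee)$. Its projectivization $U$ parameterizes pairs $(K,[q])$, where $K \subset V^\vee$ has dimension~2 and $q \in \Sym^2 V^\vee$ vanishes on $K^\perp$. Let
\begin{equation*}
U \lra W \xrightarrow{\ \sigma\ } Z_4 \subset \PP(\Sym^2 V^\vee)
\end{equation*}
be the Stein factorization. If $q$ has rank 3 or 4, any isotropic subspace of codimension~2 contains $\Ker(q)$. The geometric fiber of $U$ over $[q]$ is thus, as a set, a smooth conic in the first case and the union of the two rulings of a smooth quadric surface in the second. In particular, over $\sigma^{-1}(Z_4 \smallsetminus Z_2)$, the geometric fibers of $U \to W$ are irreducible curves.

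\begin{definition}
Let $L \subset \Sym^2 V^\vee$ be a linear subspace of codimension $2n-1$. We call the scheme
\begin{equation*}
X_L := \sigma^{-1}(\PP(L)) \subset W
\end{equation*}
an {\sf Ottem--Rennemo variety} if it is smooth of pure dimension $2n-6$.
\end{definition}

We take the following facts from~\cite[Section~2.1, Corollary~2.11, and Theorem~4.1]{OR}; much of the description of $W$ is due to Hosono--Takagi (\cite{HT}).

\begin{theorem}
\label{theorem:or}
Assume $\kk = \CC$.
\begin{itemize}
\item[\textnormal{(a)}] The variety $W$ is normal and Gorenstein of dimension $4n-7$, with canonical bundle $\sigma^*\cO(-2n)$. Its singular locus is $\sigma^{-1}(Z_2)$.
\item[\textnormal{(b)}] The morphism $\sigma$ is a double cover, and the fixed points of its covering involution are those of $\sigma^{-1}(Z_3)$.
\item[\textnormal{(c)}] For general $L$, the scheme $X_L$ is a connected Fano manifold of dimension $2n-6$, with $\Pic(X_L) \simeq \ZZ$ and $H^3(X_L,\ZZ) \simeq \ZZ/2$.
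\end{itemize}
\end{theorem}

The Ottem--Rennemo varieties of a given dimension form a smooth projective family over an open subset of a Grassmannian, and their anticanonical bundle is $\sigma^*\cO(1)$ by adjunction. The conclusions of~(c) therefore hold for all complex Ottem--Rennemo varieties. Since the construction is defined over $\QQ$, statements (a) and (b) hold over $\bar\kk$ as well, and every Ottem--Rennemo variety is geometrically integral, with geometric Picard group~$\ZZ$.

\subsection{The orthogonal linear system}

Fix an Ottem--Rennemo variety $X = X_L$ over~$\kk$ and set $M := L^\perp \subset \Sym^2 V$, so that
\begin{equation*}
\dim(L) = \tbinom{n-1}{2} \qquad\text{and}\qquad \dim(M) = 2n-1.
\end{equation*}
The next two lemmas show that the smoothness of $X$ controls the rank stratifications of both $\PP(L)$ and $\PP(M)$.

\begin{lemma}
\label{lemma:l}
The locus $Z_2(L)$ is empty, and $\PP(L)$ is transverse to $Z_3^0$ and $Z_4^0$.
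\end{lemma}

\begin{proof}
Let $x \in X(\bar\kk)$. Since $X$ is cut out in $W$ by $2n-1$ equations, we have
\begin{equation*}
\dim(T_{W,x}) \le (2n-6) + (2n-1) = \dim(W).
\end{equation*}
Thus $W$ is smooth at $x$ and the differentials of these equations are independent there. The first property gives $\sigma(x) \notin Z_2$. The second says that the morphism $W \to \PP(\Sym^2 V^\vee)$ is transverse to $\PP(L)$ at $x$.

It remains to see that the image of $d\sigma_x$ is tangent to the orbit of $\sigma(x)$. This is clear in rank~4. In rank~3, the covering involution acts on $T_{W,x}$, and $d\sigma_x$ vanishes on the antiinvariant part. The invariant part is the tangent space to the fixed locus, which near $x$ is smooth and maps to $Z_3^0$.
\end{proof}

\begin{lemma}
\label{lemma:m}
Let $j$ be an integer with $0 \le j < n$.
\begin{itemize}
\item[\textnormal{(a)}] If $j \le 4$, then $\PP(M)$ is transverse to $Z^0_{n-j}$.
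\item[\textnormal{(b)}] If $j \ge 3$, we have $\dim(Z^0_{n-j}(M)) \le 2n + 4 - 4j$.
\end{itemize}
In particular, if $n \le 7$, then $\PP(M)$ is transverse to all orbits. If $n = 8$, it contains at most finitely many forms of rank~$3$ and none of smaller rank.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed. Let $m \in M$ be a form of corank $j$ and set $K := \Ker(m)$. Suppose that $L \cap \Sym^2 K$ contains a nonzero form $q$ of rank at most~4. The inclusion $\Im(q) \subset \Ker(m)$ is equivalent to $\Im(m) \subset \Ker(q)$, so $m$ is a nonzero element of $L^\perp \cap \Sym^2 \Ker(q)$. In view of~\eqref{eq:transverse}, this contradicts Lemma~\ref{lemma:l}. We conclude that
\begin{equation}
\label{eq:no-rank-4}
\text{$L \cap \Sym^2 K$ contains no nonzero form of rank at most $4$.}
\end{equation}
For $j \le 4$, this means $L \cap \Sym^2 K = 0$, and (a) follows from~\eqref{eq:transverse}.

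For $j \ge 3$, the forms of rank at most 4 make up a closed cone of dimension $4j - 6$ in $\Sym^2 K$. By~\eqref{eq:no-rank-4}, the map
\begin{equation*}
\Sym^2 K \lra \Sym^2 V^\vee / L = M^\vee
\end{equation*}
has rank at least $4j-6$. The kernel of its transpose is $M \cap (\Im(m) \cdot V)$, which is the affine Zariski tangent space to $Z^0_{n-j}(M)$ at $[m]$. This locus therefore has dimension at most $(2n-2) - (4j-6)$, which is~(b).

The last assertions follow because, for $j \ge 5$ and $n \le 8$, the number $2n + 4 - 4j$ is negative unless $(n,j) = (8,5)$, when it is zero.
\end{proof}

We now compare the two schemes
\begin{equation*}
P := I(L,\cA_2(V^\vee)) = U \times_W X
\qquad\text{and}\qquad
S := Z_{n-2}(M).
\end{equation*}

\begin{proposition}
\label{proposition:p-s}
The schemes $P$ and $S$ are geometrically irreducible of dimension $2n-5$, and they are birational over $\kk$. The open subset $Z^0_{n-2}(M)$ is dense in $S$, and there is a dominant rational map $S \dashrightarrow X$ defined over $\kk$.
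\end{proposition}

\begin{proof}
Since $Z_2(L)$ is empty, the morphism $P \to X$ is proper and surjective and its geometric fibers are irreducible curves. Hence $P$ is geometrically irreducible of dimension $2n-5$.

By~\eqref{eq:invariants}, the codimension of $\cA_2(V^\vee)$ equals $\dim(L)$. Lemma~\ref{lemma:duality} therefore applies to $P$ and
\begin{equation*}
P^+ := I(M,\cA_2(V^\vee)^\perp) = \{ (K,[m]) \in \Gr(2,V^\vee) \times \PP(M) \mid K \subset \Ker(m) \}.
\end{equation*}
Used over $\bar\kk$, it shows that $P^+$ has dimension $2n-5$ and has a single geometric component of this dimension. The expected dimension of $P^+$ is also $2n-5$, so there are no other components by Lemma~\ref{lemma:incidence}(a). Used over $\kk$, Lemma~\ref{lemma:duality} then shows that $P$ and $P^+$ are birational.

The projection $P^+ \to S$ is surjective, and its fiber over a form of corank $j$ is $\Gr(2,j)$. For $j \ge 3$, the preimage of $Z^0_{n-j}(M)$ has dimension at most
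\begin{equation*}
(2n + 4 - 4j) + 2(j-2) = 2n - 2j < 2n-5
\end{equation*}
by Lemma~\ref{lemma:m}(b). The generic point of $P^+$ thus lies over $Z^0_{n-2}(M)$, where the projection has the inverse $[m] \mapsto (\Ker(m),[m])$. So $S$ is birational to $P^+$, hence to $P$, and it dominates $X$.
\end{proof}

\section{Unirationality}
\label{section:unirationality}

We keep the notation $X$, $L$, $M$, $P$, and $S$ of Section~\ref{section:covers}.

\begin{theorem}
\label{theorem:main}
Let $X$ be an Ottem--Rennemo variety over a field $\kk$ of characteristic~$0$.
\begin{itemize}
\item[\textnormal{(a)}] If $\dim(X) \in \{6,10\}$, then $X$ is unirational over $\kk$.
\item[\textnormal{(b)}] If $\dim(X) \in \{4,8\}$, then $X$ is unirational over $\bar\kk$.
\end{itemize}
The same conclusions hold for the conic bundle $P$.
\end{theorem}

By Proposition~\ref{proposition:p-s}, it suffices to prove the corresponding assertions for $S$. They are the content of Propositions~\ref{proposition:six}, \ref{proposition:eight}, and~\ref{proposition:odd} below.

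\subsection{Forms of even rank}

For $n = 2a + 2$, a general point of $S$ is a form of rank $2a$, and we use the bundle $\cA_a(V)$.

\begin{proposition}
\label{proposition:six}
If $n = 6$, the variety $S$ is unirational over $\kk$.
\end{proposition}

\begin{proof}
Here $\dim(M) = 11$ and $S = Z_4(M)$ has dimension~7. The bundle $\cA_2(V)$ has codimension~10, so the expected dimension of $I(M,\cA_2(V))$ is $\dim(\Gr(2,V)) = 8$. By Lemma~\ref{lemma:incidence}(d), this scheme contains a $\kk$-rational subvariety $R$ of dimension at least~8. By Lemmas~\ref{lemma:incidence}(b) and~\ref{lemma:m}, the generic point of $R$ lies over $Z^0_4(M)$, where the fibers have dimension $\delta = 1$. The image of $R$ in $S$ therefore has dimension at least~7, so $R$ dominates $S$.
\end{proof}

\begin{proposition}
\label{proposition:eight}
If $n = 8$, the variety $S$ is unirational over $\kk$.
\end{proposition}

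\begin{proof}
Here $\dim(M) = 15$, $\dim(L) = 21$, and $S = Z_6(M)$ has dimension~11. Set
\begin{align*}
I &:= I(M,\cA_3(V)), \\
J &:= I(L,\cA_3(V)^\perp) = \{ (\Lambda,[q]) \in \Gr(3,V) \times \PP(L) \mid \Lambda \subset \Ker(q) \}.
\end{align*}
The bundle $\cA_3(V)$ has codimension~15, so Lemma~\ref{lemma:duality} applies to $I$ and $J$, and the expected dimension of $I$ is 14.

We first examine the projection $I \to S$. Its fibers over $Z^0_6(M)$ have dimension $\delta = 3$. The preimages of $Z^0_5(M)$ and $Z^0_4(M)$ have dimension less than 14 by Lemmas~\ref{lemma:incidence}(b) and~\ref{lemma:m}(a). There remain at most finitely many forms, all of rank~3. For such a form, the maximal isotropic subspaces of $V^\vee$ have dimension~6 and are parameterized by a conic. Since $\Lambda^\perp$ must be a hyperplane in one of them, the fiber has dimension at most~6. Thus $\dim(I) = 14$, and every 14-dimensional component of $I$ dominates $S$. By Lemma~\ref{lemma:duality}, we have $\dim(J) = 14$, and it is enough to find a $\kk$-unirational subvariety of dimension~14 in $J$.

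The bundle $\cB_2(V^\vee)$ on the 17-dimensional variety $\Fl(2,3;V^\vee)$ has type~5 and codimension $20 = \dim(L) - 1$. The expected dimension of $I(L,\cB_2(V^\vee))$ is therefore~17, and Lemma~\ref{lemma:incidence}(d) provides a $\kk$-rational subvariety
\begin{equation*}
R \subset I(L,\cB_2(V^\vee)), \qquad \dim(R) \ge 17.
\end{equation*}
By Lemmas~\ref{lemma:incidence}(b) and~\ref{lemma:l}, the generic point of $R$ lies over $Z^0_5(L)$, where the fibers have dimension $\delta = 3$. Hence $Z_5^0(L)$ contains a $\kk$-unirational subvariety of dimension at least~14. The map $[q] \mapsto (\Ker(q),[q])$ embeds $Z^0_5(L)$ in $J$, which completes the proof.
\end{proof}

\subsection{Forms of odd rank}

For $n = 2a + 3$, a general point of $S$ is a form of rank $2a+1$, and we use the bundle $\cB_a(V)$.

\begin{proposition}
\label{proposition:odd}
If $n \in \{5,7\}$ and $\kk$ is algebraically closed, the variety $S$ is unirational.
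\end{proposition}

\begin{proof}
Write $n = 2a+3$, with $a \in \{1,2\}$. For $\Lambda \in \Gr(a,V)$, the space $\Sym^2(V/\Lambda)$ has dimension 10 or 15, while $M$ has dimension 9 or 13. In both cases,
\begin{equation}
\label{eq:excess}
\dim(\Sym^2(V/\Lambda)) = \dim(M) + a.
\end{equation}
We apply Proposition~\ref{proposition:two-fibrations} to the scheme $\Sigma := I(M,\cB_a(V))$ and its projections
\begin{equation*}
S \xleftarrow{\ f\ } \Sigma \xrightarrow{\ g\ } \Gr(a,V),
\qquad
f(\Lambda,\Lambda',[m]) = [m], \quad g(\Lambda,\Lambda',[m]) = \Lambda.
\end{equation*}
By Lemmas~\ref{lemma:incidence} and~\ref{lemma:m} and by~\eqref{eq:excess}, the scheme $\Sigma$ is smooth of pure dimension
\begin{equation*}
\dim(\Fl(a,a+1;V)) - a = \dim(\Gr(a,V)) + 2,
\end{equation*}
and the preimage of $A^0 := Z^0_{2a+1}(M)$ is dense in it.

\smallskip
\emph{The fibers of $f$.}
Let $m$ be a form of rank $2a+1$ over an extension $F$ of $\kk$. It belongs to $\Lambda \cdot V + \Sym^2\Lambda'$ if and only if the subspaces $\Lambda'^\perp \subset \Lambda^\perp$ of $V^\vee$ are orthogonal to each other with respect to $m$. Their images in the nondegenerate quadratic space $V^\vee/\Ker(m)$ have dimensions at least $a$ and $a+1$. If they are orthogonal, both bounds are equalities, so both subspaces contain $\Ker(m)$. Then $\Lambda'^\perp/\Ker(m)$ is isotropic of dimension $a$, and $\Lambda^\perp/\Ker(m)$ is its orthogonal. Conversely, every isotropic subspace of dimension $a$ arises in this way.

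The morphism $f$ is smooth over $A^0$, since it is a base change of an equivariant morphism from a smooth variety onto an orbit. Its fiber over $[m]$ is therefore the Grassmannian of $a$-dimensional isotropic subspaces of $V^\vee/\Ker(m)$. This variety is geometrically integral. If it has an $F$-point, it is a split flag variety, hence $F$-rational. So $f$ is good over $A^0$. As $A^0$ is irreducible, we also see that $\Sigma$ is integral.

\smallskip
\emph{The fibers of $g$.}
By Lemma~\ref{lemma:incidence}(c) and~\eqref{eq:excess}, the scheme $I(M,\cA_a(V))$ has dimension at most $\dim(\Gr(a,V)) - a - 1$. For general $\Lambda$, we thus have $M \cap (\Lambda \cdot V) = 0$, and $M$ embeds in $\Sym^2(V/\Lambda)$ with codimension $a$. For such a $\Lambda$, the fiber is the scheme
\begin{equation*}
g^{-1}(\Lambda) = \{ [z] \in \PP(V/\Lambda) \mid z^2 \in M \},
\end{equation*}
an intersection of $a$ quadrics in $\PP^{a+2}$; here $[z]$ is the line $\Lambda'/\Lambda$. In particular, $g$ is dominant. By generic smoothness, there is a dense open subset $B^0 \subset \Gr(a,V)$ over which this description holds, $g$ is smooth of relative dimension~2, and every fiber meets $f^{-1}(A^0)$.

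The fibers over $B^0$ are smooth quadric surfaces if $a = 1$, and del Pezzo surfaces of degree~4 if $a = 2$. Over a field of characteristic~0, a surface of either kind with a rational point is unirational: this is elementary for the former, and is~\cite[Theorems~29.4 and~30.1]{Ma} for the latter. So $g$ is good over $B^0$.

\smallskip
\emph{The tangent directions.}
Let $\Lambda \in B^0$ and let $\xi = (\Lambda,\Lambda',[m])$ be a point of $g^{-1}(\Lambda) \cap f^{-1}(A^0)$. Write
\begin{equation*}
m = x_1y_1 + \dots + x_ay_a + z^2,
\end{equation*}
where $(x_1,\dots,x_a)$ is a basis of $\Lambda$ and $\Lambda' = \Lambda \oplus \kk z$. The $2a+1$ vectors that appear here are independent because $m$ has rank $2a+1$. For each $i$ and each $t \in \kk$, we have the identity
\begin{equation*}
x_iy_i + z^2 = (x_i + 2tz - t^2y_i)\,y_i + (z - ty_i)^2.
\end{equation*}
Replacing $x_i$ with $x_i + 2tz - t^2y_i$ and $z$ with $z - ty_i$ therefore defines a curve through $\xi$ in the fiber of $f$. The image under $dg_\xi$ of its tangent vector is the element of
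\begin{equation*}
T_{\Gr(a,V),\Lambda} = \Hom(\Lambda,V/\Lambda)
\end{equation*}
which sends $x_i$ to $2z$ and the other basis vector, if any, to~0. Hence $dg_\xi(\Ker(df_\xi))$ contains $\Hom(\Lambda,\Lambda'/\Lambda)$. As $\xi$ varies, the point $\Lambda'/\Lambda$ runs through a dense open subset of the surface $g^{-1}(\Lambda)$, which lies in no hyperplane of $\PP(V/\Lambda)$. The subspaces $\Hom(\Lambda,\Lambda'/\Lambda)$ thus span $\Hom(\Lambda,V/\Lambda)$.

Proposition~\ref{proposition:two-fibrations} now shows that $\Sigma$ is unirational, and so is its image $S$.
\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\begin{corollary}
\label{corollary:all-dimensions}
There is a unirational complex Fano manifold of dimension $d$ with torsion in its third integral cohomology group if and only if $d \ge 4$. For $d \in \{4,6,8,10\}$, there is one with Picard number~$1$.
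\end{corollary}

\begin{proof}
The second assertion follows from Theorems~\ref{theorem:or} and~\ref{theorem:main}. If $X$ is an Ottem--Rennemo fourfold and $d \ge 4$, the product $X \times \PP^{d-4}$ is a unirational Fano manifold, and its third cohomology group contains $H^3(X,\ZZ)$. For $d \le 3$, the absence of torsion is a consequence of the classification of Fano manifolds (see~\cite[Section~1]{OR}).
\end{proof}

\begin{remark}
On a general complex Ottem--Rennemo variety of dimension at least~6, the generator of $H^3(X,\ZZ)$ has coniveau~1 but not strong coniveau~1 in the sense of~\cite{BO} (\cite[Theorem~1.2]{OR}). By Theorem~\ref{theorem:main}, the two filtrations can thus differ on a unirational Fano manifold.
\end{remark}

\begin{remark}
\label{remark:limit}
Proposition~\ref{proposition:p-s} holds for all $n$, but our parameterizations of $S$ stop at $n = 8$. For $n = 9$ and general $L$, the general fiber of $g$ is an intersection of four quadrics in $\PP^5$, a curve of genus~17. For $n \ge 10$ and general $L$, the image in $\Gr(a,V)$ of the incidence variety has codimension at least~2, and neither argument applies. We do not know whether $X$ is unirational for $n \ge 9$.
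\end{remark}

\section{Application to weak approximation}
\label{section:approximation}

Let $X$ be a Fano manifold over $\QQ$ with geometric Picard group $\ZZ$. The first Galois cohomology group of this Picard group vanishes, so every class in $\Br(X)$ which becomes trivial over $\bar\QQ$ comes from $\Br(\QQ)$. A Brauer--Manin obstruction on $X$ can therefore only be given by a {\sf transcendental} class, that is, one which stays nontrivial over $\bar\QQ$. We refer to~\cite{CTS} for these notions and for the purity theorem used below.

\begin{theorem}
\label{theorem:approximation}
For each $d \in \{6,10\}$, there is a Fano manifold $X$ of dimension $d$ over $\QQ$, with geometric Picard group $\ZZ$, such that
\begin{itemize}
\item[\textnormal{(a)}] $X$ is unirational over $\QQ$, so that $X(\QQ)$ is Zariski dense;
\item[\textnormal{(b)}] a transcendental Brauer class prevents $X(\QQ)$ from being dense in $\prod_v X(\QQ_v)$, where $v$ runs through the places of $\QQ$.
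\end{itemize}
\end{theorem}

\begin{proof}
Let $n \in \{6,8\}$ be such that $d = 2n-6$, let $V = \QQ^n$ with coordinates $u_1,\dots,u_n$, and set
\begin{equation*}
q_0 := u_1^2 + u_2^2 + u_3^2 + u_4^2.
\end{equation*}
The subspaces $L \subset \Sym^2 V^\vee$ of codimension $2n-1$ which contain $q_0$ form a Grassmannian, and those for which $X_L$ is an Ottem--Rennemo variety form an open subset of it. This subset is nonempty, because a general complex $L$ contains a form of rank~4 and all such forms are conjugate under $\GL_n(\CC)$. Choose a $\QQ$-point $L$ in it and set $X := X_L$. Property~(a) is Theorem~\ref{theorem:main}(a).

Let $X^0 \subset X$ be the preimage of $Z_4^0(L)$. By Lemma~\ref{lemma:l} and~\eqref{eq:dim-z}, its complement has codimension $n - 3 \ge 2$. Over $Z_4^0$, the variety $U$ is the relative scheme of lines of a family of smooth quadric surfaces. Its Stein factorization $W$ is there the \'etale double cover defined by the discriminant (\cite[Proposition~3.10]{DK}), and $U \to W$ is there a smooth conic bundle. The restriction of $P$ to $X^0$ thus defines a class in $\Br(X^0)$, which extends by purity to a class $\alpha \in \Br(X)$.

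The nondegenerate part of $q_0$ has discriminant~1, so there is a point $p_0 \in X^0(\QQ)$ over $[q_0]$. The conic over $p_0$ has no real points, because $q_0$ vanishes on no real subspace of codimension~2. Hence $\inv_\infty(\alpha(p_0)) = 1/2$. On the other hand, $P(\QQ)$ is Zariski dense in $P$ by Theorem~\ref{theorem:main}(a). Some point $p_1 \in X^0(\QQ)$ therefore lifts to $P(\QQ)$, and it satisfies $\alpha(p_1) = 0$.

Since $X$ is proper, the function
\begin{equation*}
\prod_v X(\QQ_v) \lra \QQ/\ZZ, \qquad (p_v) \longmapsto \sum_v \inv_v(\alpha(p_v))
\end{equation*}
is well defined and locally constant, and it vanishes on $X(\QQ)$ by the reciprocity law. It takes the value $1/2$ at the point whose real component is $p_0$ and whose other components are all $p_1$. This point is not in the closure of $X(\QQ)$. In particular, $\alpha$ does not come from $\Br(\QQ)$, so it is transcendental, and (b) follows.
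\end{proof}

\end{document}
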